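\documentclass[english]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\PBMO}{PBMO}
\DeclareMathOperator{\Av}{Av}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Parabolic BMO in high dimensions]{Sharp dependence on the dimension in John--Nirenberg inequalities for parabolic BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the John--Nirenberg inequality for parabolic BMO with a positive time lag depends on the dimension, when time scales as the $p$th power of space.
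The inequality holds with dimension-free constants if and only if $p\ge2$.
For $1<p<2$ the best dimension-free decay is $\exp(-B\lambda^{2(p-1)/p})$, and the best exponential rate in dimension $n$ has order $n^{-(2-p)/(2p-2)}$.
These facts follow from upper and lower bounds for the distribution function that match simultaneously in the level, the dimension and the time lag.
The proof compares averages over many grids with the Neumann heat semigroup and derives an isoperimetric inequality for level sets.
\end{abstract}

\maketitle

\section{Introduction}

A function of bounded mean oscillation has exponentially small tails on every cube, by the lemma of John and Nirenberg~\cite{JN}.
The parabolic counterpart of this fact goes back to Moser's proof of Harnack's inequality~\cite{Moser}.
A function in parabolic $\BMO$ is controlled from above in the future and from below in the past, and a time lag separates the two bounds.
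The underlying rectangles come from the equation
\begin{equation}\label{pde}
\partial_t(|u|^{p-2}u)=\operatorname{div}(|\nabla u|^{p-2}\nabla u),\qquad 1<p<\infty,
\end{equation}
in $\R^{n+1}$, for which a distance $L$ corresponds to a time $L^p$.

Following work of Fabes and Garofalo~\cite{FG}, Aimar~\cite{Aimar} and Saari~\cite{Saari}, it was shown by Kinnunen, Myyryl\"ainen and Yang~\cite[Theorem 3.1]{KMY} that
\begin{equation}\label{kmy}
|R^+(\alpha)\cap\{(f-c_R)_+>\lambda\}|
\le e^{-B(\lambda/\norm f)^q}\frac{A}{\norm f^q}\int_{R^+(\gamma)}(f-c_R)_+^q,
\qquad \lambda\ge C\norm f,
\end{equation}
for $f\in\PBMO^+_{\gamma,q}(R)$, $0\le\gamma<\alpha<1$ and $0<q\le1$.
The notation is explained in Definition~\ref{def:pbmo}.
Their proof subdivides all edges of a rectangle at once, so that $1/B$ and $C$ grow exponentially with $n$.
Kong, Yang and Yuan~\cite{KYY} have since proved a parabolic John--Nirenberg inequality under a one-sided oscillation condition, and Kinnunen, Kong, Yang and Yuan~\cite{KKYY} under a condition on differences of medians.
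The constants in these results also depend on $n$.

For the classical $\BMO$ on cubes, the role of the dimension was a long-standing problem.
Wik~\cite{Wik} obtained an exponential rate of order $n^{-1/2}$.
Cwikel, Sagher and Shvartsman~\cite{CSS} reduced a dimension-free bound to a geometric question, and Slavin and Zatitskii~\cite{SZ} proved such a bound for $\BMO$ defined by semigroups.
Very recently Xie~\cite{Xie} answered the question of~\cite{CSS} and thereby showed that the classical inequality is dimension-free.

This paper treats the parabolic problem, where the answer depends on $p$. Let $p'=p/(p-1)$.
Theorem~\ref{thm:main} shows that \eqref{kmy} holds for all $0<q<\infty$ and $\lambda\ge\norm f$, with constants independent of $n$, when the exponential factor is replaced by
\[
e^{-B(\lambda/\norm f)^\kappa},\qquad \kappa=\min\{1,2/p'\}.
\]
For $\lambda\ge Cn^{p'/2}\norm f$ the exponent is $1$ for every $p$, so the theorem contains \eqref{kmy}.
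Theorem~\ref{thm:lag} also tracks the lag $\alpha\in[0,1)$ in the conclusion, which sharpens \cite[Theorem 4.1]{KMY} for equal upper and lower lags.
It bounds the distribution function in terms of
\begin{equation}\label{Phi}
\Phi_n(\lambda,\alpha)=e^{-\lambda}+\lambda^{1-p}\exp\bigl(-\alpha^{2/p}\lambda^{2/p'}\bigr)\one_{\{\alpha^{2/p}\lambda^{2/p'}\le n\}},
\end{equation}
with constants that depend only on $p$, $q$ and $\gamma$.
The power $\lambda^{1-p}$ is familiar from estimates for logarithms of supersolutions to \eqref{pde}, see~\cite{KK}.
Theorem~\ref{thm:sharp} gives a lower bound in terms of the same function when $\gamma>0$, and also when $\gamma=0$ and $q\le p-1$.
In these cases $\kappa$ is optimal and the best exponential rate is comparable to $\min\{1,n^{1-p'/2}\}$, see Corollary~\ref{cor:rate}.
For $\gamma=0$ and $q>p-1$ the upper bounds remain valid, but we do not prove a matching lower bound.

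As in~\cite{CSS} and~\cite{Xie}, we estimate from below the measure of the gap between two level sets.
Grids that are not nested, as well as hypercontractivity, already play a central part in Xie's proof, which subdivides by four primes.
In the parabolic setting each step costs time, so only small rectangles are available and the gain has to be linear in their size.
We obtain this gain by a different argument, which uses no result of~\cite{Xie}.
Lemma~\ref{lem:grid} compares a range of grids with the heat semigroup, uniformly in $n$.
This leads to Theorem~\ref{thm:smooth}, by which a level set with a small gap is close to a function of small variation.
Isoperimetry in the cube then gives the decay.

\section{Parabolic $\BMO$ and the heat semigroup}

We fix $1<p<\infty$. Functions are real valued, and $\nabla$ is the spatial gradient.
Constants never depend on $n$.
They are absolute in this section and the next one, and afterwards they depend only on $p$ and $\gamma$, unless other parameters are indicated.

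\begin{definition}\label{def:pbmo}
A parabolic rectangle is a set $R=P\times(t-L^p,t+L^p)$, where $P=x+[-L,L]^n$.
For $0\le\gamma<1$, let
\[
R^+(\gamma)=P\times(t+\gamma L^p,t+L^p)\quad\text{and}\quad R^-(\gamma)=P\times(t-L^p,t-\gamma L^p).
\]
For $0<q<\infty$, the class $\PBMO^+_{\gamma,q}(R)$ consists of the measurable functions $f$ on $R$ with
\[
\norm f=\norm f_{\PBMO^+_{\gamma,q}(R)}=\sup_{S\subset R}\inf_{c\in\R}\Bigl(\fint_{S^+(\gamma)}(f-c)_+^q+\fint_{S^-(\gamma)}(f-c)_-^q\Bigr)^{1/q}<\infty,
\]
where $S$ runs over parabolic rectangles.
\end{definition}

The infimum is attained at some $c_S$ by Fatou's lemma, compare \cite[Lemma 2.7]{KMY}. We always assume that $\norm f>0$.
Until Section~\ref{sec:sharp}, the proofs use affine coordinates in which
\[
R=Q\times(-1,1),\qquad Q=[0,1]^n.
\]
The parabolic rectangles are then the sets $P\times(t-\ell^p,t+\ell^p)$, where $P$ is a cube of edge length $\ell$.

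For a function $g$ on $Q$, let $\tilde g$ be its extension that is even and $2$-periodic in each variable.
The Neumann heat semigroup at the length scale $\ell$ is
\[
H_\ell g(x)=e^{\ell^2\Delta}g(x)=\mathbb E\,\tilde g(x+\sqrt2\,\ell Z),
\]
where $Z$ is a standard Gaussian vector.
It is positive and self-adjoint, and $H_\ell1=1$.
Let $\hat g_k$ be the coefficients of $g$ in the orthonormal basis obtained by normalizing $\prod_i\cos(\pi k_ix_i)$, and let $\mu_k=\pi^2|k|^2$.
Then $H_\ell$ multiplies $\hat g_k$ by $e^{-\ell^2\mu_k}$, and $\norm{\nabla g}_2^2=\sum_k\mu_k\hat g_k^2$.
Minimizing one coefficient at a time, we find that
\begin{equation}\label{D}
D_\ell(g):=\min_{h\in W^{1,2}(Q)}\bigl(\norm{g-h}_2^2+\ell^2\norm{\nabla h}_2^2\bigr)=\sum_k\frac{\ell^2\mu_k}{1+\ell^2\mu_k}\,\hat g_k^2 .
\end{equation}

The next two lemmas contain standard facts.

\begin{lemma}\label{lem:heat}
Let $g\in L^\infty(Q)$, $h\in W^{1,2}(Q)$, and let $F\subset Q$ be measurable. Then
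\begin{enumerate}[(i)]
\item $|\nabla H_\ell h|\le H_\ell|\nabla h|$ and $|\nabla H_\ell g|\le\norm g_\infty/\ell$;
\item $\norm{h-H_\ell h}_1\le C\ell\norm{\nabla h}_1$;
\item $\norm{\sup_{\ell>0}|H_\ell g|}_2\le C\norm g_2$;
\item $H_\ell\one_F\,(1-H_\ell\one_F)\le H_\ell\bigl(|\one_F-h|+C\ell|\nabla h|\bigr)$;
\item $\min\{|F|,1-|F|\}\le C(\norm{\one_F-h}_1+\norm{\nabla h}_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $\mathbb E|v\cdot Z|\le|v|$ for $v\in\R^n$.
For (i), differentiate either $\tilde h$ or the Gaussian kernel.
For (ii), integrate $\nabla\tilde h$ along the segment from $x$ to $x+\sqrt2\ell Z$, and average in $x$ over a period.
Part (iii) is Stein's maximal theorem, whose constant is the same for all symmetric diffusion semigroups \cite[Chapter III]{Stein}.
The left side of (iv) equals $\frac12\mathbb E|\tilde\one_F(x+\sqrt2\ell Z)-\tilde\one_F(x+\sqrt2\ell Z')|$, where $Z'$ is an independent copy of $Z$.
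Thus (iv) follows from the triangle inequality and the Maurey--Pisier inequality $\mathbb E|\phi(Z)-\phi(Z')|\le\frac\pi2\mathbb E|\nabla\phi(Z)|$, see~\cite{Pisier}.
Finally,
\[
(1-e^{-\pi^2})|F|(1-|F|)\le\ip{\one_F}{\one_F-H_1\one_F}\le2\norm{\one_F-h}_1+\norm{h-H_1h}_1,
\]
so that (ii) implies (v).
\end{proof}

The dimension will enter only through the increasing function
\[
\psi(y)=\sqrt y\,(1+y/n),\qquad\text{for which}\quad\psi(2y)\le3\psi(y)\quad\text{and}\quad\int_0^\infty\frac{dy}{\psi(y)}=\pi\sqrt n .
\]
We prove the isoperimetric inequality that we need by the semigroup method of Ledoux~\cite{Ledoux}.

\begin{lemma}\label{lem:iso}
Let $y\ge\frac12$. If $g:Q\to[0,1]$ is Lipschitz and $|\{g>0\}|\le e^{-y}$, then $\psi(y)\norm g_2^2\le C\norm{\nabla g}_1$.
\end{lemma}

\begin{proof}
Assume that $g\ne0$ and let $\omega(s)=\ip g{e^{s\Delta}g}/\norm g_2^2$.
Jensen's inequality in the cosine expansion gives $\omega(as)\le\omega(s)^a$ for $0<a\le1$.
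We claim that $\omega(s)\le e^{-1/4}$ for some $s\le C\psi(y)^{-2}$.

Let $y\le4n$.
The logarithmic Sobolev inequality on $[0,1]$ tensorizes and implies the hypercontractive bound $\norm{e^\Delta g}_2\le\norm g_{4/3}$, see \cite[Chapter 5]{BGL}.
By H\"older's inequality $\omega(2)\le e^{-y/2}$, so we may take $s=1/y$.
Let $y>4n$.
The kernel of $e^{s\Delta}$ is at most $(1+2\sum_{k\ge1}e^{-\pi^2k^2s})^n\le(1+s^{-1/2})^n$, and $\norm g_1^2\le e^{-y}\norm g_2^2$.
Hence $\omega(e^{-y/n})\le2^ne^{-y/2}\le e^{-n}$, and we may take $s=e^{-y/n}/n$.

By the claim and Lemma~\ref{lem:heat}(ii),
$(1-e^{-1/4})\norm g_2^2\le\ip g{g-e^{s\Delta}g}\le C\sqrt s\,\norm{\nabla g}_1$.
\end{proof}

\section{Averages over grids}

The $m$th grid is the partition of $Q$ into $m^n$ congruent cubes.
Let $\Pi_m$ be the operator that averages over each of them.
The Poincar\'e inequality in a cube, which follows from the cosine expansion, gives
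\begin{equation}\label{poincare}
\norm{h-\Pi_mh}_2\le m^{-1}\norm{\nabla h}_2 .
\end{equation}
A single grid does not detect jumps across its faces, but a range of grids does.
We write $\Av_N$ for the arithmetic mean over the integers $m$ with $N\le m<3N$.

\begin{lemma}\label{lem:grid}
For every integer $N\ge1$ and every $g\in L^2(Q)$,
\[
D_{1/N}(g)\le C\Av_N\norm{g-\Pi_mg}_2^2 .
\]
\end{lemma}

\begin{proof}
First let $n=1$ and $r=1/(24N)$.
We claim that points $x,y\in(0,1)$ with $|x-y|\le r$ lie in the same interval of the $m$th grid for at least $N/2$ values of $m\in[N,3N)$.
Let $d(x)$ be the distance from $x$ to $\mathbb Z$.
If $d(x)\le1/(4N)$, then both points are within $1/(3N)$ of the same endpoint, and every $m$ will do.
Otherwise, let $j\le N$ be the least positive integer with $jd(x)\ge\frac14$.
Then $jd(x)\le\frac12$, so that $d(jx)\ge\frac14$.
For each of the $N$ integers $m\in[N,2N)$, one of $d(mx)$ and $d((m+j)x)$ is therefore at least $\frac18$.
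Hence $d(mx)\ge\frac18$ for at least $N/2$ values of $m\in[N,3N)$.
For these, the distance from $x$ to $\frac1m\mathbb Z$ exceeds $r$, which proves the claim.
Writing the variance on each interval as a double integral, we obtain
\[
\Av_N\norm{g-\Pi_mg}_2^2\ge\frac N8\iint_{|x-y|\le r}|g(x)-g(y)|^2\,dx\,dy .
\]
The convolution $h$ of $\tilde g$ with $r^{-1}(1-|z|/r)_+$ satisfies
\[
|h(x)-g(x)|^2+r^2|h'(x)|^2\le\frac4r\int_{-r}^r|\tilde g(x+z)-g(x)|^2\,dz\le\frac8r\int_{[0,1]\cap[x-r,x+r]}|g(y)-g(x)|^2\,dy .
\]
This proves the lemma for $n=1$.

On $L^2(0,1)$, let $K$ be the positive operator with quadratic form $D_{1/N}$, and let $T_m=I-\Pi_m$ and $T=\Av_NT_m$.
By \eqref{poincare} and the case $n=1$, there is $C_1\ge2$ with
\[
0\le T_m\le2K\le C_1T,\qquad N\le m<3N.
\]
For general $n$, let $T^{(i)}$ denote $T$ acting in the $i$th variable and let $\mathbf T=\sum_iT^{(i)}$.
Define $\mathbf T_m$ and $\mathbf K$ in the same way.
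Inequalities between positive operators are preserved by tensor products, and $T_m$ is a projection. Thus
\[
\mathbf T_m^2=\mathbf T_m+\sum_{i\ne j}T_m^{(i)}T_m^{(j)}\le\mathbf T_m+C_1^2\sum_{i\ne j}T^{(i)}T^{(j)}\le\mathbf T_m+C_1^2\mathbf T^2 ,
\]
and so $\Av_N\mathbf T_m^2\le C_1^2(\mathbf T+\mathbf T^2)$.
Put $h=(I+\mathbf T)^{-1}g$ and
\[
X=\ip g{\mathbf Th}=\ip h{(\mathbf T+\mathbf T^2)h}=\ip h{\mathbf Th}+\norm{g-h}_2^2 .
\]
Since $\mathbf T_m\Pi_m=0$, the Cauchy--Schwarz inequality gives
\[
X=\Av_N\ip{g-\Pi_mg}{\mathbf T_mh}\le\bigl(\Av_N\norm{g-\Pi_mg}_2^2\bigr)^{1/2}C_1X^{1/2}.
\]
The function $s/(1+s)$ is subadditive, so \eqref{D} implies $D_{1/N}(h)\le\ip h{\mathbf Kh}$. We conclude that
\[
D_{1/N}(g)\le2\norm{g-h}_2^2+2\ip h{\mathbf Kh}\le C_1X\le C_1^3\Av_N\norm{g-\Pi_mg}_2^2 .\qedhere
\]
\end{proof}

We next localize this estimate and pass to a scale $\ell\ge1/N$.
For characteristic functions the loss is only $N\ell$, rather than $(N\ell)^2$, by a truncation of Modica--Mortola type.
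From now on, $\chi(s)=\min\{1,(2s-\frac12)_+\}$. This function equals $0$ for $s\le\frac14$ and $1$ for $s\ge\frac34$.

\begin{lemma}\label{lem:weight}
Let $\ell>0$ and let $N\ge1/\ell$ be an integer. Let $\varphi\ge0$ be Lipschitz on $Q$ and put $w=(H_\ell\varphi^2)^{1/2}$.
Then $\norm w_2=\norm\varphi_2$, $\norm{\nabla w}_2\le\norm{\nabla\varphi}_2$, and every measurable $F\subset Q$ satisfies
\[
\int_Q\varphi^2H_\ell\one_F\,(1-H_\ell\one_F)\le CN\ell\Bigl(\Av_N\int_Q(\Pi_mw)^2|\one_F-\Pi_m\one_F|^2+N^{-2}\norm{\nabla\varphi}_2^2\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $\varphi\ne0$, so that $w$ is smooth and positive on $Q$.
Lemma~\ref{lem:heat}(i) gives $|\nabla w|\le H_\ell(\varphi|\nabla\varphi|)/w\le(H_\ell|\nabla\varphi|^2)^{1/2}$.
The first two claims follow, since $H_\ell$ preserves integrals.

Denote the expression in parentheses by $Y$. We have
\[
\norm{(I-\Pi_m)(w\one_F)}_2\le\norm{w-\Pi_mw}_2+\norm{(\Pi_mw)(\one_F-\Pi_m\one_F)}_2 .
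\]
By \eqref{poincare} and Lemma~\ref{lem:grid}, there is $g\in W^{1,2}(Q)$ with
$\norm{w\one_F-g}_2^2+N^{-2}\norm{\nabla g}_2^2\le CY$.
Let $h=\chi(g/w)$.
Almost everywhere outside the set where $w<4|w\one_F-g|$, we have $h=\one_F$ and $\nabla h=0$.
Moreover, $|g|\le w$ where $\nabla h\ne0$. Hence
\[
w^2|\one_F-h|\le16|w\one_F-g|^2\quad\text{and}\quad w^2|\nabla h|\le8|w\one_F-g|\,(|\nabla g|+|\nabla w|).
\]
By Lemma~\ref{lem:heat}(iv) and self-adjointness, the left side of the claim is at most
\[
\int_Qw^2\bigl(|\one_F-h|+C\ell|\nabla h|\bigr)\le CY+CN\ell Y .\qedhere
\]
\end{proof}

\section{Smooth approximation of level sets}

Fix $0\le\gamma<1$. The following property of two level sets is all that we retain from parabolic $\BMO$.

\begin{definition}
Let $0<\sigma\le\frac18$ and $0<L\le1$.
A pair $E\subset E'$ of bounded measurable subsets of $Q\times\R$ is $(\sigma,L)$-admissible if, for some $T\in\R$, we have $E\subset Q\times(-\infty,T)$ and
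\[
|E\cap S^+(\gamma)|\ge\sigma|S^+(\gamma)|\quad\text{implies}\quad|E'\cap S^-(\gamma)|\ge(1-\sigma)|S^-(\gamma)|
\]
for every parabolic rectangle $S\subset Q\times(-\infty,T)$ of edge length at most $L$.
The gap of the pair is $G=E'\setminus E$.
\end{definition}

The condition becomes stronger as $\sigma$ decreases.
For a bounded interval $I$ we write $E_I(x)=\fint_I\one_E(x,t)\,dt$, and similarly $G_I$.
Our first observation is that, above a small cube and away from the gap, $E$ is nearly full up to a certain time and nearly empty afterwards.

\begin{lemma}\label{lem:column}
Let $(E,E')$ be $(\sigma,L)$-admissible, $m\ge1/L$ an integer and $I$ a bounded interval. Put $\tau=m^{-p}$ and
\[
\beta=\min\Bigl\{1,\frac{|I|\,G_I}{(1-\gamma)\tau}\Bigr\}.
\]
For every cube $P$ of the $m$th grid there is $t_P\in\R$ such that
\[
\fint_{P\times I}|\one_E-\one_{\{t<t_P\}}|\le\sigma+\frac{C\tau}{|I|}+4\fint_P\beta .
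\]
\end{lemma}

\begin{proof}
We may assume that $\beta_P=\fint_P\beta\le\frac14$.
Let $b=(1-\gamma)\tau$ and $d=(1+\gamma)\tau$.
If $I\cap(-\infty,T)$ is shorter than $b$, take $t_P=\inf I$.
Otherwise, let $t_1<t_2$ be its endpoints and let $J=[t_1,t_2-b]$.
For $t\in J$, let $y(t)$ be the density of $E$ in $P\times(t,t+b)$.
The density of $G$ in this set is at most $\beta_P$. By admissibility,
\begin{equation}\label{back}
y(t)\ge\sigma\quad\text{implies}\quad y(t-d)\ge1-\sigma-\beta_P\ge\sigma+\tfrac12,
\end{equation}
whenever $t,t-d\in J$.

If $y<\sigma$ on $J$, let $t_P=t_1$.
Otherwise, let $t_P$ be the largest point of $J$ at which $y\ge\sigma$.
We claim that then $y\ge1-\sigma-\beta_P$ on $J\cap J_j$ for all $j\ge1$, where
\[
J_j=[t_P-jd-(j-1)b/2,\;t_P-jd].
\]
For $j=1$ this is \eqref{back}.
If $t\in J\cap J_{j+1}$, then $t+d\in J$, and $t+d$ is within $b/2$ of a point of $J\cap J_j$.
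Since $y$ is $1/b$-Lipschitz, the claim for $j$ gives $y(t+d)\ge\sigma$, and \eqref{back} gives the claim for $j+1$.
The intervals $J_j$ and $J_{j+1}$ meet once $(j-1)b/2\ge d$, so their union over $j$ contains $(-\infty,t_P-C\tau]$ for some $C\ge1$.

Now tile $(t_1,t_2)$ by consecutive intervals $(t,t+b)$, up to a remainder shorter than $b$.
The mean error over a tile is at most $\sigma+\beta_P$ if $t\le t_P-C\tau$, and at most $\sigma$ if $t>t_P$.
What is left of $(t_1,t_2)$ has length at most $(C+2)\tau$, and there is no error after time $T$.
\end{proof}

The next lemma transfers admissibility from cubes to heat kernels.
The conclusion holds after integration against a test function, and the assumption $p>1$ is essential.

\begin{lemma}\label{lem:transfer}
Given $\eta,\eps\in(0,1)$, there are $\sigma$ and $M$, depending only on $p,\gamma,\eta,\eps$, with the following property.
Let $(E,E')$ be $(\sigma,L)$-admissible and $0<\ell\le L$.
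Let $I$ be an interval with $|I|\le\ell^p$, divided into an earlier interval $I^-$ and a later interval $I^+$ with $|I^\pm|\ge\eta\ell^p$.
Then every Lipschitz function $\varphi\ge0$ on $Q$ satisfies
\[
\int_Q\varphi^2H_\ell E_{I^+}\,(1-H_\ell E_{I^-})\le\eps\int_Q(\varphi^2+\ell^2|\nabla\varphi|^2)+M\int_Q\varphi^2H_\ell G_I .
\]
\end{lemma}

\begin{proof}
Here $C$ may also depend on $\eta$.
Let $0<\delta\le\frac18$, $\sigma=\delta^p$ and $N=\lceil1/(\delta\ell)\rceil$. Put $w=(H_\ell\varphi^2)^{1/2}$ and
\[
Y=\delta^p\norm\varphi_2^2+\delta^2\ell^2\norm{\nabla\varphi}_2^2+\delta^{-p}\int_Q\varphi^2H_\ell G_I .
\]
Let $N\le m<3N$, so that $\delta\ell/6\le1/m\le\delta\ell$.
By \eqref{poincare} and Lemma~\ref{lem:weight}, we have $\norm{w-\Pi_mw}_2^2\le Y$.
Apply Lemma~\ref{lem:column} and write $e_{m,t}(x)=|\one_E(x,t)-\one_{\{t<t_P\}}|$ for $x\in P$.
Since $\beta\le\min\{1,C\delta^{-p}G_I\}$,
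\[
\int_Q(\Pi_mw)^2\beta\le2\norm{w-\Pi_mw}_2^2+C\delta^{-p}\int_Qw^2G_I\le CY .
\]
We multiply the estimate of Lemma~\ref{lem:column} by $\int_P(\Pi_mw)^2$ and sum over $P$.
This gives the first of the bounds
\begin{equation}\label{errors}
\fint_I\int_Q(\Pi_mw)^2e_{m,t}\,dx\,dt\le CY\quad\text{and}\quad\fint_I\int_Qw^2e_{m,t}\,dx\,dt\le CY .
\end{equation}
The second follows from the first, because $e_{m,t}\le1$.

Let $U_t=H_\ell\one_E(\cdot,t)$.
The mean is the best constant approximation in $L^2(P)$, so that $\int_P|\one_E(\cdot,t)-\Pi_m\one_E(\cdot,t)|^2\le\int_Pe_{m,t}$.
Since $N\ell\le2/\delta$, Lemma~\ref{lem:weight} and \eqref{errors} yield
\begin{equation}\label{flat}
\fint_I\int_Q\varphi^2U_t(1-U_t)\,dx\,dt\le C\delta^{-1}Y .
\end{equation}
For $s<t$ we have $\one_E(\cdot,t)-\one_E(\cdot,s)\le e_{N,t}+e_{N,s}$, and therefore
\[
U_t(1-U_s)\le U_s(1-U_s)+H_\ell(e_{N,t}+e_{N,s}).
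\]
Integrate this against $\varphi^2$, and average over $s\in I^-$ and $t\in I^+$.
By \eqref{errors} and \eqref{flat}, the left side of the claim is at most $C\delta^{-1}Y$.
Choose $\delta$ with $C\max\{\delta^{p-1},\delta\}\le\eps$, and let $M=C\delta^{-p-1}$.
\end{proof}

We now combine all scales below $L$.

\begin{theorem}\label{thm:smooth}
There are $\sigma_0=\sigma_0(p,\gamma)$ and $C=C(p,\gamma)$ with the following property.
If $(E,E')$ is $(\sigma_0,L)$-admissible, then there is a compactly supported Lipschitz function $h:Q\times\R\to[0,1]$ such that
\[
\norm{\one_E-h}_1+L\norm{\nabla h}_1+L^p\norm{\partial_th}_1\le C|G| .
\]
\end{theorem}

\begin{proof}
All norms are taken over $Q\times\R$.
The parameters $\frac12\le\rho<1$ and $0<\eps\le\frac1{32}$ will be fixed at the end.
In this proof $C$ is absolute, while $C_\rho$ depends only on $\rho$ and $p$.
Let $\sigma_0$ and $M$ be given by Lemma~\ref{lem:transfer} with $\eta=\rho^p(1-\rho^p)$.
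For $k\ge0$, put $\ell_k=\rho^kL$ and $J_k=[\ell_{k+1}^p,\ell_k^p)$, and define
\[
u_k^\pm(\cdot,t)=H_{\ell_k}E_{t\pm J_k},\qquad v_k^\pm(\cdot,t)=H_{\ell_k}E_{t\pm J_{k+1}},\qquad g_k^\pm(\cdot,t)=H_{\ell_k}G_{t\pm(J_k\cup J_{k+1})}.
\]
Let $D=\int_\R D_L(\one_E(\cdot,t))\,dt$.

We begin with square function estimates.
For $\mu\ge0$, the differences $e^{-\ell_{k+1}^2\mu}-e^{-\ell_k^2\mu}$ lie between $0$ and $C(1-\rho)$, and their sum is $1-e^{-L^2\mu}$.
Hence the sum of their squares is at most $C(1-\rho)\min\{1,L^2\mu\}$.
Also $\sum_k\ell_k^2\mu e^{-2\ell_k^2\mu}\le C_\rho\min\{1,L^2\mu\}$.
Averaging in time is a contraction in $L^2$, so \eqref{D} gives
\begin{gather}
\sum_k\norm{u_{k+1}^\pm-v_k^\pm}_2^2\le C(1-\rho)D,\label{sq1}\\
\sum_k\ell_k^2\bigl(\norm{\nabla u_k^\pm}_2^2+\norm{\nabla v_k^\pm}_2^2\bigr)\le C_\rho D,\qquad\sum_k\ell_k^2\norm{\nabla g_k^\pm}_2^2\le C_\rho|G|.\label{sq2}
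\end{gather}
Moreover, $g_k^\pm$ is at most $C_\rho$ times the one-dimensional Hardy--Littlewood maximal function, in $t$, of $\sup_\ell H_\ell\one_G$.
By Lemma~\ref{lem:heat}(iii),
\begin{equation}\label{max}
\norm{\sup_kg_k^\pm}_2^2\le C_\rho|G| .
\end{equation}

Next, let
\[
b_k^-=v_k^-(1-u_k^-),\qquad b_k^+=u_k^+(1-v_k^+),\qquad\varphi_k^\pm=(b_k^\pm-\eps-Mg_k^\pm)_+ .
\]
For each $t$, apply Lemma~\ref{lem:transfer} with $\ell=\ell_k$, $I=t\pm(J_k\cup J_{k+1})$ and $\varphi=\varphi_k^\pm(\cdot,t)$. We obtain
\[
\int_Q(\varphi_k^\pm)^3=\int_Q(\varphi_k^\pm)^2(b_k^\pm-\eps-Mg_k^\pm)\le\eps\ell_k^2\int_Q|\nabla\varphi_k^\pm|^2 .
\]
Since $|\nabla\varphi_k^\pm|\le|\nabla u_k^\pm|+|\nabla v_k^\pm|+M|\nabla g_k^\pm|$, it follows from \eqref{sq2} that
\begin{equation}\label{cube}
\sum_k\norm{\varphi_k^\pm}_3^3\le C_\rho\eps(D+M^2|G|).
\end{equation}
Consider the exceptional sets
\[
W^\pm=\bigcup_{k\ge0}\Bigl(\{|u_{k+1}^\pm-v_k^\pm|>\tfrac14\}\cup\{\varphi_k^\pm>\tfrac1{16}\}\cup\{Mg_k^\pm>\tfrac1{32}\}\Bigr).
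\]
Chebyshev's inequality with \eqref{sq1}, \eqref{max} and \eqref{cube} shows that
\begin{equation}\label{W}
|W^\pm|\le\bigl(C(1-\rho)+C_\rho\eps\bigr)D+C_\rho M^2|G| .
\end{equation}

Outside $W^\pm$ we have $b_k^\pm\le\frac18$ for every $k$.
Thus, outside $W^-$, the inequality $u_{k+1}^-\ge\frac34$ implies $v_k^-\ge\frac12$ and then $u_k^-\ge\frac34$.
Likewise, outside $W^+$, the inequality $u_{k+1}^+\le\frac14$ implies $v_k^+\le\frac12$ and then $u_k^+\le\frac14$.
The functions $u_k^\pm$ converge to $\one_E$ in $L^2$, and hence almost everywhere along a subsequence.
Descending in $k$, we find that, up to null sets,
\[
E\setminus W^-\subset\{u_0^-\ge\tfrac34\}\quad\text{and}\quad\{u_0^+>\tfrac14\}\subset E\cup W^+ .
\]
Now $u_0^+$ is a translate of $u_0^-$ in time.
Therefore $|\{u_0^->\frac14\}|\le|E|+|W^+|$, and the first inclusion gives $|\{u_0^->\frac14\}\setminus E|\le|W^+|+|W^-|$.

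Let $h=\chi(u_0^-)$ and $X=\{h\ne\one_E\}$. The set $X$ is bounded, and we have shown that $|X|\le2|W^-|+|W^+|$.
By Lemma~\ref{lem:heat}(i) and the definition of $u_0^-$, we have $|\nabla h|\le2/L$ and $|\partial_th|\le2/|J_0|$.
These derivatives vanish almost everywhere outside $X$, where $h\in\{0,1\}$.
Consequently, the left side of the claim is at most $C_\rho|X|$, and
\[
D\le\norm{\one_E-h}_2^2+L^2\norm{\nabla h}_2^2\le5|X| .
\]
Inserting this in \eqref{W} gives
\[
|X|\le\bigl(C(1-\rho)+C_\rho\eps\bigr)|X|+C_\rho M^2|G| .
\]
Choose first $\rho$ and then $\eps$ so that the coefficient of $|X|$ on the right is at most $\frac12$, and absorb this term.
\end{proof}

\section{Dimension-free parabolic John--Nirenberg inequalities}

We consider measurable functions $f$ on $R=Q\times(-1,1)$ such that
\begin{equation}\label{star}
\min\bigl\{|S^+(\gamma)\cap\{f\ge\lambda+1\}|,\,|S^-(\gamma)\cap\{f\le\lambda\}|\bigr\}<\sigma|S^+(\gamma)|
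\end{equation}
for all parabolic rectangles $S\subset R$ and all $\lambda\in\R$.
This holds if $\norm f\le\sigma^{1/q}/4$, by Chebyshev's inequality on $S^+(\gamma)$ when $c_S\le\lambda+\frac12$ and on $S^-(\gamma)$ otherwise.

Let $T\le1$, $t\ge-1$ and $0<L\le1$. Under \eqref{star}, the sets
\begin{equation}\label{pair}
E=\{f>\lambda+1\}\cap\bigl(Q\times(t+2L^p,T)\bigr)\quad\text{and}\quad E'=\{f>\lambda\}\cap\bigl(Q\times(t,T)\bigr)
\end{equation}
form a $(\sigma,L)$-admissible pair.
Indeed, a rectangle in $Q\times(-\infty,T)$ that has edge length at most $L$ and meets $E$ is contained in $Q\times(t,T)$.
In the next two lemmas, $f$ satisfies \eqref{star} with $\sigma=\sigma_0$, the time $T\le1$ is fixed, and
\[
V(\lambda,t)=\bigl|\{f>\lambda\}\cap\bigl(Q\times(t,T)\bigr)\bigr|,\qquad t\ge-1 .
\]
This function is nonincreasing in both variables and vanishes for $t\ge T$.

\begin{lemma}\label{lem:step}
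There is $c_0=c_0(p,\gamma)\in(0,1)$ such that, if $0<L\le1$, $y\ge0$ and $V(\lambda,t)\le L^{p-1}e^{-y}$, then
\[
V(\lambda+1,t+2L^p)\le V(\lambda,t)\exp\bigl(-c_0\min\{1,L\psi(1+y)\}\bigr).
\]
\end{lemma}

\begin{proof}
For the pair \eqref{pair}, the left side is $|E|$ and $V(\lambda,t)=|E|+|G|$. It suffices to prove that
\begin{equation}\label{gain}
|E|\min\{1,L\psi(1+y)\}\le C|G| .
\end{equation}
Let $h$ be given by Theorem~\ref{thm:smooth}.
If $\norm{\one_E-h}_1\ge|E|/4$, then \eqref{gain} is clear.
We may thus assume that $|\{h\ge\frac12\}|\ge|E|/2$.
Let $a=\max_s\int_Qh(x,s)\,dx$.

If $a\ge e^{-y/2}/8$, then
\[
C|G|\ge L^p\norm{\partial_th}_1\ge L^pa\ge\tfrac18L|E|e^{y/2},
\]
and \eqref{gain} follows because $\psi(1+y)\le Ce^{y/2}$.
Otherwise, let $g=\min\{1,(4h-1)_+\}$.
On every time slice, the set where $g>0$ has measure at most $4a\le e^{-(1+y)/2}$.
Applying Lemma~\ref{lem:iso} on each slice, we get
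\[
\tfrac12|E|\,\psi\bigl(\tfrac{1+y}2\bigr)\le\psi\bigl(\tfrac{1+y}2\bigr)\norm g_2^2\le C\norm{\nabla h}_1\le C|G|/L .
\]
This again gives \eqref{gain}.
\end{proof}

\begin{lemma}\label{lem:decay}
There are $\theta\in(0,1)$, $c_1$ and $C$, depending only on $p$ and $\gamma$, with the following property.
Let $0<\delta\le1$, $\mu>0$ and $r=(\delta\mu^{p-1})^{1/p}$. If $V(\lambda,t)\le\theta\delta$, then
\[
V(\lambda+\mu,t+\delta)\le C\,V(\lambda,t)\bigl(e^{-c_1\mu}+e^{-c_1r^2}\one_{\{r^2\le Cn\}}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\theta=c_0/16$.
For bounded $r$ the claim holds with a large $C$, so we may assume that $r$ exceeds a large constant.
In particular, $\mu\ge r^{p'}\ge4$.
Put $N=\lfloor\mu/4\rfloor$ and $L=(\delta/(8N))^{1/p}$. Then $N\ge\mu/8$ and $NL\ge r/8$.

We first bring $V$ below $L^{p-1}$.
Suppose that $V\le u\le1$ at some level and time, and let $\ell=u^{1/(p-1)}$.
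Apply Lemma~\ref{lem:step} repeatedly, $\lceil1/(c_0\ell)\rceil$ times, with $y=0$ and with $\ell$ in place of $L$.
This gives $V\le u/2$, after an increase of at most $2/(c_0\ell)$ in the level and at most $4u/c_0$ in the time.
We do this for $u=2^{-i}\theta\delta$, $i=0,1,\dots$, as long as $u>L^{p-1}$.
Both costs form geometric series.
The time increases by at most $8\theta\delta/c_0=\delta/2$, and the level by at most $C/L\le8CN/r\le N$. Hence
\[
V(\lambda+N,t+\delta/2)\le v:=\min\{V(\lambda,t),L^{p-1}\}.
\]

Define $y_0=0$ and $y_{j+1}=y_j+c_0\min\{1,L\psi(1+y_j)\}$.
By Lemma~\ref{lem:step} and induction,
\[
V(\lambda+N+j,t+\delta/2+2jL^p)\le ve^{-y_j}.
\]
The case $j=2N$ gives $V(\lambda+\mu,t+\delta)\le V(\lambda,t)e^{-y_{2N}}$.
If $L\psi(1+y_N)\ge1$, then $y_{2N}\ge c_0N\ge c_0\mu/8$.
Otherwise, $y_{j+1}-y_j=c_0L\psi(1+y_j)\le1$ for $j<N$, and so $\psi(1+y)\le3\psi(1+y_j)$ on $[y_j,y_{j+1}]$. It follows that
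\[
\frac{c_0r}{24}\le\frac{c_0NL}3\le\int_0^{y_N}\frac{dy}{\psi(1+y)}\le\min\{2\sqrt{y_N},\pi\sqrt n\}.
\]
In this case both $y_{2N}\ge c_1r^2$ and $r^2\le Cn$.
\end{proof}

We are ready for the dimension-free form of \eqref{kmy}.

\begin{theorem}\label{thm:main}
Let $0\le\gamma<\alpha<1$, $0<q<\infty$ and $\kappa=\min\{1,2/p'\}$.
There are positive constants $A$, $B$ and $C$, depending only on $p,q,\gamma,\alpha$, with the following property.
For every $n\ge1$, every parabolic rectangle $R\subset\R^{n+1}$, every $f\in\PBMO^+_{\gamma,q}(R)$ and every $\lambda\ge\norm f$,
\[
|R^\pm(\alpha)\cap\{(f-c_R)_\pm>\lambda\}|\le e^{-B(\lambda/\norm f)^\kappa}\frac A{\norm f^q}\int_{R^\pm(\gamma)}(f-c_R)_\pm^q .
\]
If $\lambda\ge Cn^{p'/2}\norm f$, then $\kappa$ may be replaced by $1$.
\end{theorem}

\begin{proof}
The map $f\mapsto-f(x,-t)$ exchanges the two signs, so we consider the upper one.
By homogeneity we may assume that $\norm f=\sigma_0^{1/q}/4$, so that \eqref{star} holds with $\sigma=\sigma_0$.
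Let $T=1$, $\delta=\alpha-\gamma$ and
\[
K=\frac1{\norm f^q}\int_{R^+(\gamma)}(f-c_R)_+^q\le1 .
\]
Chebyshev's inequality gives $V(c_R+\lambda,\gamma)\le(\norm f/\lambda)^qK$.
This settles the range $1\le\lambda/\norm f\le2(\theta\delta)^{-1/q}$, if $A$ is large.
For larger $\lambda$ we have $V(c_R+\lambda/2,\gamma)\le\theta\delta K$.
Lemma~\ref{lem:decay} with $\mu=\lambda/2$ then gives
\[
V(c_R+\lambda,\alpha)\le CK\bigl(e^{-c_1\lambda/2}+e^{-c_1r^2}\one_{\{r^2\le Cn\}}\bigr),\qquad r^2=\delta^{2/p}(\lambda/2)^{2/p'}.
\]
Both assertions follow.
\end{proof}

\begin{remark}
For a function that does not depend on time, the choice $p=2$, $q=1$, $\gamma=0$ and $\alpha=\frac12$ gives another proof of Xie's theorem~\cite{Xie} for the classical $\BMO$.
\end{remark}

\section{Dependence on the time lag}

To allow every lag $\alpha\ge0$ in the conclusion, we compare the values of $f$ on two thin adjacent slabs.
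Below, $\theta$ is the constant of Lemma~\ref{lem:decay} and $\sigma_1=\min\{\sigma_0,\theta/16\}$.

\begin{lemma}\label{lem:slab}
There is $C_1=C_1(p,\gamma)$ with the following property.
Let $f$ satisfy \eqref{star} with $\sigma=\sigma_1$, and let $I^-=(t_0-\delta,t_0)$ and $I^+=(t_0,t_0+\delta)$ be contained in $(-1,1)$.
Then, for every $\lambda\in\R$,
\[
\min\bigl\{|(Q\times I^+)\cap\{f\ge\lambda+C_1\delta^{-1/(p-1)}\}|,\,|(Q\times I^-)\cap\{f\le\lambda\}|\bigr\}<\theta\delta/2 .
\]
\end{lemma}

\begin{proof}
Let $I=(t_0-\delta,t_0+\delta)$, let $K\ge4$ be large and put $N=\lceil K\delta^{-1/(p-1)}\rceil$.
Among the levels $\lambda,\lambda+1,\dots,\lambda+N-1$ there is one, say $\nu$, with
\[
|(Q\times I)\cap\{\nu<f\le\nu+1\}|\le2\delta/N .
\]
Let $a(t)=|\{x\in Q:f(x,t)>\nu+1\}|$.
We use the pair \eqref{pair} at the level $\nu$ on the time interval $I$, with two values of $L$.

First take $L=(\delta/N)^{1/p}$, so that $|G|\le4L^p$.
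Theorem~\ref{thm:smooth} and Lemma~\ref{lem:heat}(v), applied on each slice, give
\[
\int_I\min\{a,1-a\}\le2L^p+C|G|/L\le CL^{p-1}\le C\delta K^{-1/p'}.
\]
Then take $L=1/m$, where the integer $m$ is chosen so that $\tau=m^{-p}$ lies between $2^{-p}\delta K^{-1/2}$ and $\delta K^{-1/2}$.
Apply Lemma~\ref{lem:column} on the interval $(t_0-\delta+2\tau,t_0+\delta)$.
Here $\int_Q\beta\le C\delta/(N\tau)\le CK^{-1/2}$.
Hence the nonincreasing function $\tilde a(t)=\sum_P|P|\one_{\{t<t_P\}}$ satisfies
\[
\int_I|a-\tilde a|\le2\sigma_1\delta+C\delta K^{-1/2}.
\]

Let $t_*=\sup\{t:\tilde a(t)>\frac12\}$.
For $t\ne t_*$ we have $|a-\one_{\{t<t_*\}}|\le2|a-\tilde a|+\min\{a,1-a\}$.
If $K$ is large enough, it follows that $\int_I|a-\one_{\{t<t_*\}}|<\theta\delta/2$.
Thus $\int_{I^+}a<\theta\delta/2$ if $t_*\le t_0$, and $\int_{I^-}(1-a)<\theta\delta/2$ otherwise.
This proves the lemma with $C_1=K+2$.
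\end{proof}

Recall the function $\Phi_n$ from \eqref{Phi}.

\begin{theorem}\label{thm:lag}
Let $0\le\gamma<1$ and $0<q<\infty$.
There are positive constants $A$ and $B$, depending only on $p,q,\gamma$, with the following property.
For every parabolic rectangle $R\subset\R^{n+1}$ and every $f\in\PBMO^+_{\gamma,q}(R)$, there is $c\in\R$ such that
\[
|R^+(\alpha)\cap\{(f-c)_+>\lambda\}|+|R^-(\alpha)\cap\{(f-c)_->\lambda\}|\le A\,\Phi_n\bigl(B\lambda/\norm f,\alpha\bigr)|R|
\]
for all $0\le\alpha<1$ and $\lambda>0$.
\end{theorem}

\begin{proof}
We may assume that $\norm f=\sigma_1^{1/q}/4$. For an interval $I\subset(-1,1)$, let
\begin{align*}
\overline m(I)&=\max\{b:|(Q\times I)\cap\{f\ge b\}|\ge\theta|I|/2\},\\
\underline m(I)&=\min\{a:|(Q\times I)\cap\{f\le a\}|\ge\theta|I|/2\}.
\end{align*}
A median lies between these numbers, so $\underline m(I)\le\overline m(I)$.
On a union of two adjacent intervals, $\overline m$ is at most the larger of its two values, and $\underline m$ is at least the smaller of its two values.
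By Lemma~\ref{lem:slab}, $\overline m(I^+)\le\underline m(I^-)+C_1\delta^{-1/(p-1)}$.

For $j\ge0$, put $b_j=\overline m((0,2^{-j}))$, $a_j=\underline m((-2^{-j},0))$ and $N_j=C_12^{j/(p-1)}$.
The preceding facts give
\[
b_j\le a_j+N_j,\qquad b_j\le b_{j+1}+N_{j+1},\qquad a_j\ge a_{j+1}-N_{j+1}.
\]
With $k=\max\{i,j\}$, we deduce that $b_j-a_i\le3(N_0+\dots+N_k)\le C_2(N_i+N_j)$.
Hence $c=\sup_j(b_j-C_2N_j)$ is finite, and
\[
b_j\le c+C_2N_j\quad\text{and}\quad a_j\ge c-C_2N_j\qquad\text{for all }j\ge0 .
\]
By symmetry, it is enough to estimate the first term in the claim.

Let $r_j=(2^{-j}\lambda^{p-1})^{1/p}$. We claim that, for some $c_2=c_2(p,\gamma)>0$,
\begin{equation}\label{whitney}
\bigl|\bigl(Q\times(2^{-j-1},2^{-j})\bigr)\cap\{f>c+\lambda\}\bigr|\le C2^{-j}\bigl(e^{-c_2\lambda}+e^{-2c_2r_j^2}\one_{\{r_j^2\le Cn\}}\bigr).
\end{equation}
If $\lambda<2C_2N_j$, then $r_j$ is bounded and \eqref{whitney} is trivial.
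Otherwise, let $T=2^{-j}$ and $\delta=2^{-j-1}$.
Then $V(c+\lambda/2,0)\le V(b_j,0)\le\theta\delta$, and Lemma~\ref{lem:decay} with $\mu=\lambda/2$ gives \eqref{whitney}.

We sum \eqref{whitney} over the indices with $2^{-j}>\alpha$.
For these, $r_j\ge r:=(\alpha\lambda^{p-1})^{1/p}$.
Moreover, $2^{-j}=\lambda^{1-p}r_j^p$ and $\sum_jr_j^pe^{-c_2r_j^2}\le C$. Therefore
\[
|R^+(\alpha)\cap\{f>c+\lambda\}|\le C\bigl(e^{-c_2\lambda}+\lambda^{1-p}e^{-c_2r^2}\one_{\{r^2\le Cn\}}\bigr).
\]
Since $r^2=\alpha^{2/p}\lambda^{2/p'}$, the theorem follows with a small enough $B$.
\end{proof}

The norms for different exponents and positive lags are equivalent by \cite[Corollary 4.2]{KMY}.
The equivalence is in fact uniform in the dimension, for every $p>1$.

\begin{corollary}
Let $0\le\gamma<1$, $0<\alpha<1$ and $0<q,r<\infty$. Then
\[
\norm f_{\PBMO^+_{\alpha,r}(R)}\le C(p,q,r,\gamma,\alpha)\norm f_{\PBMO^+_{\gamma,q}(R)}.
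\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:lag} in each subrectangle; its proof only needs an upper bound for the norm.
The integral $\int_0^\infty\lambda^{r-1}\min\{1,A\Phi_n(B\lambda,\alpha)\}\,d\lambda$ is bounded independently of $n$.
\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}

We return to the coordinates of Definition~\ref{def:pbmo} and let $R=[-1,1]^n\times(-1,1)$.
The first term of $\Phi_n$ comes from a logarithmic singularity.
The second one comes from the functions
\[
f_\xi(x,t)=\xi u(x)-\xi^pt,\qquad u(x)=\frac{x_1+\dots+x_n}{\sqrt n},\qquad\xi>0,
\]
for which $e^{-f_\xi}$ is a travelling wave solution of \eqref{pde}.

\begin{theorem}\label{thm:sharp}
Let $0<\gamma<1$ and $0<q<\infty$, or let $\gamma=0$ and $0<q\le p-1$.
There are positive constants $A$ and $B$, depending only on $p,q,\gamma$, with the following property.
For every $n\ge1$, $0\le\alpha<1$ and $\lambda\ge1$, there is $f\in\PBMO^+_{\gamma,q}(R)$ with $\norm f=1$ such that
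\[
|R^+(\alpha)\cap\{(f-c)_+>\lambda\}|+|R^-(\alpha)\cap\{(f-c)_->\lambda\}|\ge A\,\Phi_n(B\lambda,\alpha)|R^+(\alpha)|
\]
for every $c\in\R$.
\end{theorem}

\begin{proof}
Let $\mathbb P$ be the normalized Lebesgue measure on $[-1,1]^n$.
By Hoeffding's inequality, each moment of $u$ under $\mathbb P$ is bounded independently of $n$.

We first show that $\norm{f_\xi}$ is bounded uniformly in $n$ and $\xi$.
Parametrize a subrectangle by $(x_0+Lx,t_0+L^pt)$, where $(x,t)\in R$.
Then $f_\xi-f_\xi(x_0,t_0)$ becomes $zu(x)-z^pt$, with $z=\xi L$.
If $t>\gamma>0$, this can be positive only when $z^{p-1}\le|u|/\gamma$, so it is at most $\gamma^{-1/(p-1)}|u|^{p'}$.
If $\gamma=0$ and $q\le p-1$, then
\[
\int_0^1(zu-z^pt)_+^q\,dt\le(z|u|)^q\min\{1,|u|z^{1-p}\}\le|u|^q+|u|^{q+1}.
\]
The lower part is symmetric, and the bound follows.
Small values of $z$ show that $\norm{f_\xi}>0$.

The function $g(x,t)=\log\frac{1+x_1}{1-x_1}$ also has positive norm bounded independently of $n$, because it is a $\BMO$ function of one variable.
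Let $C_0\ge1$ bound all these norms, and put $\mu=C_0\lambda$ and $\mu'=18^{p'}\mu$.
Both $g$ and $f_\xi$ are odd in $(x,t)$.
If $f$ is one of them, then for $f/\norm f$ the left side of the claim is at least $|R^+(\alpha)\cap\{f>\mu\}|$, whatever the sign of $c$.
It is thus enough to bound each term of $\Phi_n(\mu',\alpha)|R^+(\alpha)|$ by a multiple of such a measure.
For the first term we use $\mathbb P(g>\mu)=1/(1+e^\mu)\ge e^{-\mu'}/2$.

For the second term we need the standard estimate
\begin{equation}\label{tail}
\mathbb P(u>r)\ge\tfrac1{169}e^{-12r^2},\qquad\tfrac16\le r\le\tfrac16\sqrt n .
\end{equation}
To see it, let $\nu$ have density $\prod_i(1+6rx_i/\sqrt n)$ with respect to $\mathbb P$.
Under $\nu$, the function $u$ has mean $2r$ and variance at most $\frac13$.
Cantelli's inequality gives $\nu(u>r)\ge r^2/(r^2+\frac13)\ge\frac1{13}$, while the Cauchy--Schwarz inequality gives $\nu(u>r)^2\le(1+12r^2/n)^n\,\mathbb P(u>r)$.

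Let $s=\alpha^{1/p}(\mu')^{1/p'}$. We may assume that $s^2\le n$, since otherwise the second term vanishes. Put
\[
\delta=\max\{\alpha,(\mu')^{1-p}\},\qquad\xi=(\mu/\delta)^{1/p},\qquad r=3\mu/\xi=\tfrac16\max\{s,1\}.
\]
We have $f_\xi>\mu$ whenever $u(x)>r$ and $\alpha<t<\min\{2\delta,1\}$.
This time interval has length at least $\delta(1-\alpha)$. By \eqref{tail},
\[
|R^+(\alpha)\cap\{f_\xi>\mu\}|\ge\tfrac1{169}(\mu')^{1-p}e^{-s^2-1}|R^+(\alpha)| .
\]
The theorem follows with $B=18^{p'}C_0$, by choosing the example that corresponds to the larger term.
\end{proof}

For $\alpha$ bounded away from $1$, Theorems~\ref{thm:lag} and~\ref{thm:sharp} differ only in constants that are independent of $n$, $\alpha$ and $\lambda$.
In particular, they determine the order of the best exponential rate.

\begin{corollary}\label{cor:rate}
Let $\gamma$ and $q$ be as in Theorem~\ref{thm:sharp} and let $0<\alpha<1$.
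Let $B_n$ be the supremum of all $B$ such that every $f\in\PBMO^+_{\gamma,q}(R)$ admits $c\in\R$ with
\[
|R^+(\alpha)\cap\{(f-c)_+>\lambda\}|+|R^-(\alpha)\cap\{(f-c)_->\lambda\}|\le2e^{-B\lambda/\norm f}|R|,\qquad\lambda>0 .
\]
Then there is $C=C(p,q,\gamma,\alpha)$ such that
\[
C^{-1}\min\{1,n^{1-p'/2}\}\le B_n\le C\min\{1,n^{1-p'/2}\}.
\]
Thus $\inf_nB_n>0$ if and only if $p\ge2$.
Moreover, the exponent $\kappa$ in Theorem~\ref{thm:main} cannot be increased.
\end{corollary}

\begin{proof}
Here constants depend on $p,q,\gamma,\alpha$.
Let $b_n=\min\{1,n^{1-p'/2}\}$.
If $\lambda\ge1$ and $\alpha^{2/p}\lambda^{2/p'}\le n$, then $\lambda^{2/p'}\ge b_n\lambda/C$.
Hence $\Phi_n(\lambda,\alpha)\le2e^{-b_n\lambda/C}$ for $\lambda\ge1$.
For $\norm f=1$, Theorem~\ref{thm:lag} therefore bounds the left side by $\min\{1,Ce^{-b_n\lambda/C}\}|R|$.
This minimum is at most a small fixed power of its second entry, which gives $B_n\ge b_n/C$.

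Conversely, Theorem~\ref{thm:sharp} implies $\Phi_n(B\lambda,\alpha)\le Ce^{-B_n\lambda}$ for $\lambda\ge1$.
Letting $\lambda\to\infty$, we get $B_n\le C$.
For large $n$ we may take $B\lambda=n^{p'/2}$. Then $\Phi_n(B\lambda,\alpha)\ge e^{-Cn}$, and so $B_n\le Cn^{1-p'/2}$.

Finally, if Theorem~\ref{thm:main} held with an exponent $\kappa'$, then Theorem~\ref{thm:sharp} would give $\sup_n\Phi_n(B\lambda,\alpha)\le C\exp(-\lambda^{\kappa'}/C)$ for all $\lambda\ge1$.
By \eqref{Phi}, this forces $\kappa'\le\min\{1,2/p'\}$.
\end{proof}

\begin{remark}
Let $\gamma=0$ and $q>p-1$.
Since $L^p\ge L^{q+1}$ for $L\le1$, the proof of Theorem~\ref{thm:sharp} applies to $\xi u(x)-\xi^{q+1}t$.
It gives the lower bound with $q+1$ in place of $p$ in \eqref{Phi}.
Thus dimension-free exponential decay also fails when $p-1<q<1$, and the exponent $\kappa=1$ is optimal when $p\ge2$.
We have not determined the optimal exponent for $\gamma=0$, $p<2$ and $q>p-1$.
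\end{remark}

\end{document}
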